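\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Hamiltonian proof of the guarantees for the\\ Langevin Monte Carlo with inaccurate gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Wasserstein-2 bound of Dalalyan and Karagulyan for the
Langevin Monte Carlo (LMC) algorithm run with biased and noisy gradients. The Langevin
diffusion is replaced by Newton's equation. An LMC step of size $h$ is the second-order
Taylor polynomial, at time $\sqrt{2h}$, of a Hamiltonian trajectory. In equilibrium the
velocity of this trajectory is standard Gaussian at all times, so the Taylor remainder
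is bounded in one line. The proof uses no Brownian motion, no stochastic differential
equation and no moment bound on the gradient. The assumptions and the range of step-sizes
are unchanged, and the constant $1.65$ becomes $\sqrt2/3<0.48$. The same coupling gives,
with smaller constants, the companion bounds for varying step-sizes and for potentials
with a Lipschitz Hessian.
\end{abstract}

\section{Introduction}

Consider the task of drawing a sample from the density $\pi\propto e^{-f}$ on $\RR^p$.
Throughout, $f$ is continuously differentiable and there are constants $0<m\le M$ such that
\begin{equation}\label{cond}
\begin{cases}
f(x)-f(y)-\nabla f(y)^\top(x-y)\ge (m/2)\|x-y\|_2^2,\\[2pt]
\|\nabla f(x)-\nabla f(y)\|_2\le M\|x-y\|_2,
\end{cases}
\qquad\forall x,y\in\RR^p.
\end{equation}
The LMC algorithm with step-size $h>0$ and gradient errors $\zeta_k$ is the recursion
\begin{equation}\label{lmc}
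\vartheta_{k+1}=\vartheta_k-h\big(\nabla f(\vartheta_k)+\zeta_k\big)+\sqrt{2h}\,\xi_{k+1},
\qquad k=0,1,2,\ldots,
\end{equation}
where the $\xi_k$ are independent $\mathcal N(0,\bfI_p)$ vectors, independent of $\vartheta_0$.
We write $\nu_k$ for the law of $\vartheta_k$ and assume that $\nu_0$ has a finite second
moment. For a random vector $X$, put $\|X\|_{L_2}=(\bfE\|X\|_2^2)^{1/2}$. The distance
$W_2(\mu,\nu)$ is the minimum of $\|X-Y\|_{L_2}$ over all pairs with $X\sim\mu$ and $Y\sim\nu$.

Nonasymptotic bounds on $W_2(\nu_k,\pi)$ were obtained in \cite{DM19,Dal17} by coupling
\eqref{lmc} with the Langevin diffusion. Dalalyan and Karagulyan \cite[Theorem~4]{DK19}
extended them to gradient errors that may be biased and dependent. Their theorem is the
subject of this note.

Later work has improved the rates. For accurate gradients and $h\le1/M$, Durmus, Majewski
and Miasojedow \cite{DMM19} reduced the discretization error from the order $(M/m)\sqrt{hp}$
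to the order $\sqrt{Mhp/m}$, using convex optimization on the space of measures. A short
coupling proof of a sharper bound of this type is given in \cite{DK26}. Pedrotti and Whalley
\cite{PW26} reached the order $Mh\sqrt{p/m}$. Under stronger assumptions on the gradient
errors, bounds of order $h$ for noisy gradients are proved in \cite{PaW26,XR26}.

Our purpose is to shorten the proof rather than to improve the rates. We compare
\eqref{lmc} with the solution of an ordinary differential equation.
\begin{itemize}
\item The main result, Theorem~\ref{thMain}, contains \cite[Theorem~4]{DK19} at full
strength and has a smaller constant. Its complete proof consists of
Sections~\ref{ssStep} and~\ref{ssMain}, together with two textbook facts that we reprove
in Section~\ref{ssLem}.
\item As by-products, Theorems~\ref{thExact} and~\ref{thSmooth} recover
\cite[Theorems 1, 2 and 5]{DK19}, again with smaller constants. They are not needed for
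the main result.
\end{itemize}

\section{Guarantees with an accurate gradient}

The idea is easiest to see when $\zeta_k=0$. Let a particle obey Newton's equation
\begin{equation}\label{newton}
\dot X_s=V_s,\qquad \dot V_s=-\nabla f(X_s).
\end{equation}
The second-order Taylor polynomial of its position at time $t=\sqrt{2h}$ is
\[
X_0+tV_0-\tfrac12t^2\,\nabla f(X_0)=X_0-h\nabla f(X_0)+\sqrt{2h}\,V_0 .
\]
When $V_0$ is standard Gaussian, this is an LMC step. Moreover, \eqref{newton} preserves
$\pi\otimes\mathcal N(0,\bfI_p)$. A particle started from this law is therefore an exact
sample at time $t$, and its root mean square speed is $\sqrt p$ at all times. Its
acceleration then changes at rate at most $M\sqrt p$ in $L_2$, so the Taylor remainder is
at most $M\sqrt p\,t^3/6$. This is the whole discretization analysis. We set
\[
\alpha_0=\frac{2^{3/2}}{6}=\frac{\sqrt2}{3},\qquad \varrho=\max(1-mh,\,Mh-1).
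\]
Note that $\varrho\in[0,1)$ for $0<h<2/M$, and that $\varrho=1-mh$ for $h\le2/(m+M)$.

\begin{theorem}\label{thExact}
Let $f$ satisfy \eqref{cond} and let $\zeta_k=0$ for all $k$.
\begin{enumerate}
\item[(a)] For every $h\in(0,2/M)$ and $K\ge0$,
\[
W_2(\nu_K,\pi)\le\varrho^KW_2(\nu_0,\pi)+\frac{\alpha_0Mh}{1-\varrho}\sqrt{hp}.
\]
\item[(b)] Let $K_1\ge0$ be an integer such that
$\big(\frac{M-m}{M+m}\big)^{K_1}W_2(\nu_0,\pi)\le\frac Mm\big(\frac p{M+m}\big)^{1/2}$, and put
$u_k=M+m+\frac23m(k-K_1)_+$. If the step from $\vartheta_k$ to $\vartheta_{k+1}$ has size
$2/u_k$, then
\[
W_2(\nu_k,\pi)\le\frac{5M\sqrt p}{3m\sqrt{u_k}},\qquad\forall k\ge K_1.
\]
\end{enumerate}
\end{theorem}

Claim (a) is both cases of \cite[Theorem~1]{DK19}, with $\alpha_0$ in place of $1.65$.
Claim (b) is \cite[Theorem~2]{DK19}, with $5/3$ in place of $3.5$.

\section{Guarantees with an inaccurate gradient}

The gradient errors are subject to the following assumption, taken from \cite{DK19}.

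\medskip
\noindent\textbf{Condition N.} There are $\delta,\sigma\ge0$ such that, for all $k\ge0$,
\begin{itemize}\itemsep=0pt
\item $\|\bfE[\zeta_k|\vartheta_k]\|_{L_2}\le\delta\sqrt p$;
\item $\|\zeta_k-\bfE[\zeta_k|\vartheta_k]\|_{L_2}\le\sigma\sqrt p$;
\item $\xi_{k+1}$ is independent of the pair $(\vartheta_k,\zeta_k)$.
\end{itemize}
The third item is the ``independence of updates'' of \cite{DK19}, in the joint form in which
it is used in the proof of Proposition~2 there. The errors $\zeta_k$ may depend on one
another and on the past of the chain.

\begin{theorem}[Main result]\label{thMain}
Assume \eqref{cond} and Condition N, and let $0<h\le2/(m+M)$. Then, for every $K\ge0$ and
every $\alpha\ge\sqrt2/3$,
\begin{equation}\label{main}
W_2(\nu_K,\pi)\le(1-mh)^KW_2(\nu_0,\pi)+\alpha\,\frac Mm\sqrt{hp}+\frac{\delta\sqrt p}{m}
+\frac{\sigma^2\sqrt{hp}}{\alpha M+\sigma\sqrt m}.
\end{equation}
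\end{theorem}

The choice $\alpha=1.65$ gives \cite[Theorem~4]{DK19}. The right-hand side increases with
$\alpha$, so the choice $\alpha=\sqrt2/3$ is strictly better.

\section{Guarantees under a Lipschitz Hessian}

With one more derivative, the conditional mean of the Taylor remainder given $X_0$ is of
order $h^2$, and the bound improves accordingly.

\begin{theorem}\label{thSmooth}
In the setting of Theorem~\ref{thMain}, suppose also that $f$ is twice differentiable and
that $\nabla^2f$ is $M_2$-Lipschitz for the spectral norm, with $M_2>0$. Then
\[
W_2(\nu_K,\pi)\le(1-mh)^KW_2(\nu_0,\pi)+\frac{M_2hp}{2m}+\frac{2Mh\sqrt{Mp}}{3m}
+\frac{\delta\sqrt p}{m}+\frac{2\sigma^2\sqrt{hp}}{M_2\sqrt{hp}+2\sigma\sqrt m}.
\]
\end{theorem}

This is \cite[Theorem~5]{DK19}, with $2/3$ in place of $11/5$.

\section{Relation with earlier proofs}

The proof in \cite{DK19} has four components besides the contraction of the gradient step:
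\begin{enumerate}\itemsep=0pt
\item[(i)] the Langevin diffusion and the theorem that it leaves $\pi$ invariant;
\item[(ii)] the moment bound $\int\|\nabla f\|_2^2\,d\pi\le Mp$ (Lemma~3 there);
\item[(iii)] an estimate of the drift along the diffusion, with one term for the drift and
one for the Brownian motion (Lemma~4);
\item[(iv)] the solution of a nonlinear recursion through an auxiliary sequence (Lemmas 1 and 7).
\end{enumerate}
In our proof of Theorem~\ref{thMain}, (i) becomes a change of variables with Jacobian one.
Item (ii) disappears, because the displacement of the particle is controlled by its
velocity, whose law is known. Item (iii) is the single line \eqref{Rbound}, and (iv) is one
use of the convexity of the square. From \cite{DK19} we keep the optimal recoupling at each
step and the orthogonal splitting of the gradient error.

The more recent arguments prove sharper rates and need more. The proof in \cite{DK26} runs
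the Langevin diffusion and combines three lemmas, on Gaussian perturbations, gradient steps
and smoothing. The proof in \cite{PW26} solves a Poisson equation by spectral calculus for
the generator of the diffusion. Both state their bounds for LMC with accurate gradients and
$h\le1/M$, so further steps would be needed to reach \eqref{main}.

The ingredients we use are known. That LMC is Hamiltonian Monte Carlo (HMC) with one
leapfrog step and no accept/reject step is classical \cite{Neal11}. Comparing unadjusted HMC
with the exact flow is the standard way to bound its bias. See \cite{DE24} and
\cite{GLMM22}, the latter allowing stochastic gradients; these are the works closest to
our argument. Bounding displacements through a stationary Gaussian velocity is familiar from
the kinetic Langevin diffusion \cite{DR20}. Our contribution is the observation that, for a
single step, this comparison can replace the diffusion altogether and gives \eqref{main} on
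the full range of step-sizes. We are not aware of an earlier proof along these lines.

\section{Conclusion}

The bound \eqref{main} follows from Taylor's formula, the invariance of the Gibbs measure
under Newton's equation and the contraction of the gradient step. The flow is used only to
produce an exact sample close to an LMC step. It is never required to contract, so it
imposes no restriction on $h$. We have not treated the mixture extension or the second-order
algorithms of \cite{DK19}, and our argument does not give the sharper rates of
\cite{DMM19,DK26,PW26}. It would be interesting to know whether the order $h$ of
\cite{PW26} has an equally elementary proof.

\section{Proofs}

We write $w_k=W_2(\nu_k,\pi)$ and $T(x)=x-h\nabla f(x)$. The vector field in \eqref{newton}
is Lipschitz, so the equation has a unique global solution for each initial condition. We
use Minkowski's inequality for integrals and the next lemma, whose two claims are classical.
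It is proved in Section~\ref{ssLem}.

\begin{lemma}\label{lem}
Let $f$ satisfy \eqref{cond}.
\begin{enumerate}\itemsep=0pt
\item[(a)] The map $T$ is $\varrho$-Lipschitz.
\item[(b)] If $(X_0,V_0)\sim\pi\otimes\mathcal N(0,\bfI_p)$, then the solution $(X_s,V_s)$ of
\eqref{newton} has this same law for every $s\ge0$.
\end{enumerate}
\end{lemma}

\subsection{The one-step inequality}\label{ssStep}

\begin{proposition}\label{prop}
Under \eqref{cond} and Condition N, a step \eqref{lmc} of any size $h>0$ satisfies
\begin{equation}\label{step}
w_{k+1}^2\le\big(\varrho w_k+\alpha_0Mh\sqrt{hp}+h\delta\sqrt p\big)^2+\sigma^2h^2p .
\end{equation}
\end{proposition}

\begin{proof}
Take an optimal coupling of $\nu_k$ and $\pi$. Using fresh randomness, draw $X_0$ from its
conditional law given that the first coordinate equals $\vartheta_k$. Then $X_0\sim\pi$ and
$\|X_0-\vartheta_k\|_{L_2}=w_k$. The fresh randomness and $\xi_{k+1}$ are independent of each
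other and, jointly, of $(\vartheta_k,\zeta_k)$. Hence $\xi_{k+1}$ is independent of
$(\vartheta_k,X_0)$, and
\begin{equation}\label{bias}
\bar\zeta:=\bfE[\zeta_k|\vartheta_k]=\bfE[\zeta_k|\vartheta_k,X_0,\xi_{k+1}].
\end{equation}

Solve \eqref{newton} from $X_0$ with $V_0=\xi_{k+1}$, and put $t=\sqrt{2h}$. Since
$\int_0^t(t-s)\,ds=h$, Taylor's formula reads
\[
X_t=T(X_0)+\sqrt{2h}\,\xi_{k+1}-R,\qquad
R=\int_0^t(t-s)\big(\nabla f(X_s)-\nabla f(X_0)\big)\,ds .
\]
By Lemma~\ref{lem}(b), $X_t\sim\pi$ and
$\|X_s-X_0\|_{L_2}\le\int_0^s\|V_u\|_{L_2}\,du=s\sqrt p$. Therefore
\begin{equation}\label{Rbound}
\|R\|_{L_2}\le M\sqrt p\int_0^t(t-s)\,s\,ds=\frac{M\sqrt p\,t^3}{6}=\alpha_0Mh\sqrt{hp}.
\end{equation}
Subtracting \eqref{lmc} cancels the Gaussian term:
\begin{equation}\label{diff}
X_t-\vartheta_{k+1}=\big\{T(X_0)-T(\vartheta_k)-R+h\bar\zeta\big\}+h(\zeta_k-\bar\zeta).
\end{equation}
The term in braces is a function of $(\vartheta_k,X_0,\xi_{k+1})$, so by \eqref{bias} it is
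orthogonal in $L_2$ to the last term. Its norm is at most
$\varrho w_k+\|R\|_{L_2}+h\delta\sqrt p$ by Lemma~\ref{lem}(a), and the norm of the last term
is at most $h\sigma\sqrt p$. Since $w_{k+1}\le\|X_t-\vartheta_{k+1}\|_{L_2}$, this proves
\eqref{step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thMain}}\label{ssMain}

Here $1-\varrho=mh$ and $\alpha\ge\alpha_0$. With $a=(\alpha M\sqrt{hp}+\delta\sqrt p)/m$ and
$b=\sigma\sqrt{hp/m}$, inequality \eqref{step} gives
\begin{equation}\label{rec}
w_{k+1}^2\le\big(\varrho w_k+(1-\varrho)a\big)^2+(1-\varrho)b^2 .
\end{equation}
For any $a,b\ge0$, this implies
\begin{equation}\label{sol}
w_k\le\varrho^kw_0+r,\qquad r=\sqrt{a^2+b^2}.
\end{equation}
Indeed, \eqref{sol} is clear for $k=0$. If it holds for $k$, the triangle inequality in
$\RR^2$ and then the convexity of the square yield
\[
w_{k+1}-\varrho^{k+1}w_0\le\Big\{\big(\varrho r+(1-\varrho)a\big)^2+(1-\varrho)b^2\Big\}^{1/2}
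\le\big\{\varrho r^2+(1-\varrho)(a^2+b^2)\big\}^{1/2}=r .
\]
Finally,
\begin{equation}\label{root}
r=a+\frac{b^2}{a+r}\le a+\frac{b^2}{a+b}.
\end{equation}
Since $a\ge\alpha M\sqrt{hp}/m$, the last fraction is at most
$\sigma^2\sqrt{hp}/(\alpha M+\sigma\sqrt m)$. This proves \eqref{main}. \qed

\subsection{Proof of Theorem~\ref{thExact}}

For $\delta=\sigma=0$, inequality \eqref{step} is $w_{k+1}\le\varrho w_k+\alpha_0Mh\sqrt{hp}$.
Summing a geometric series gives (a).

For (b), put $c=5M\sqrt p/(3m)$. The first $K_1$ steps have size $2/(M+m)$, so (a) and the
choice of $K_1$ give
$w_{K_1}\le(1+\sqrt2\,\alpha_0)\frac Mm\sqrt{p/u_{K_1}}=c/\sqrt{u_{K_1}}$. If
$w_k\le c/\sqrt{u_k}$ for some $k\ge K_1$, then \eqref{step} with $h=2/u_k$ yields
\[
w_{k+1}\le\Big(1-\frac{2m}{u_k}\Big)\frac c{\sqrt{u_k}}+\frac{4M\sqrt p}{3u_k^{3/2}}
=\Big(1-\frac{6m}{5u_k}\Big)\frac c{\sqrt{u_k}}\le\frac c{\sqrt{u_{k+1}}}.
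\]
The last step uses $1-x/2\le(1+x)^{-1/2}$ with $x=2m/(3u_k)$. \qed

\subsection{Proof of Theorem~\ref{thSmooth}}

We keep the notation of Section~\ref{ssStep} and bound $\bar R=\bfE[R|X_0]$. Write
\[
\nabla f(X_s)-\nabla f(X_0)=\nabla^2f(X_0)(X_s-X_0)+e_s,\qquad
\|e_s\|_2\le\tfrac12M_2\|X_s-X_0\|_2^2 .
\]
Since $\bfE\|V_u\|_2^4=p^2+2p\le3p^2$, Minkowski's inequality in $L_4$ gives
$\|e_s\|_{L_2}\le\sqrt3\,M_2p\,s^2/2$. Integration by parts gives
$\int\|\nabla f\|_2^2\,d\pi=\int\Delta f\,d\pi\le Mp$; there is no boundary term, as
$\nabla f$ grows at most linearly and $\pi$ has sub-Gaussian tails. Using
$\bfE[V_0|X_0]=0$ and $X_u\sim\pi$, we obtain
\[
\big\|\bfE[X_s-X_0|X_0]\big\|_{L_2}\le\int_0^s(s-u)\|\nabla f(X_u)\|_{L_2}\,du\le\sqrt{Mp}\,s^2/2 .
\]
As $\int_0^t(t-s)(s^2/2)\,ds=h^2/6$, it follows that
\[
\|\bar R\|_{L_2}\le\frac{h^2}6\big(M\sqrt{Mp}+\sqrt3\,M_2p\big)
\le\frac{Mh^2\sqrt{Mp}}6+\frac{M_2h^2p}2 .
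\]

Now split $R=\bar R+(R-\bar R)$ in \eqref{diff}. The vector $R$ is a function of
$(X_0,\xi_{k+1})$, and $\xi_{k+1}$ is independent of $(\vartheta_k,X_0)$. So $R-\bar R$ is
orthogonal to all square integrable functions of $(\vartheta_k,X_0)$, and by \eqref{bias} it is
also orthogonal to $\zeta_k-\bar\zeta$. Its norm is at most $\|R\|_{L_2}$. Thus
\[
w_{k+1}^2\le\big(\varrho w_k+\|\bar R\|_{L_2}+h\delta\sqrt p\big)^2+\alpha_0^2M^2h^3p+\sigma^2h^2p .
\]
Put $a_1=M_2hp/(2m)$ and $b_1=\sigma\sqrt{hp/m}$. Then \eqref{rec}, and hence \eqref{sol},
holds with
\[
a=a_1+\frac{Mh\sqrt{Mp}}{6m}+\frac{\delta\sqrt p}m,\qquad b=b_1+\alpha_0Mh\sqrt{p/m}.
\]
By the triangle inequality in $\RR^2$ and \eqref{root} applied to $(a_1,b_1)$,
\[
\sqrt{a^2+b^2}\le a+(b-b_1)+\frac{b_1^2}{a_1+b_1}.
\]
The claim follows from $\sqrt{p/m}\le\sqrt{Mp}/m$ and $1/6+\alpha_0<2/3$. \qed

\subsection{Proof of Lemma~\ref{lem}}\label{ssLem}

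Suppose first that $f$ is smooth. The Jacobian matrix $\bfI_p-h\nabla^2f$ of $T$ is symmetric
with eigenvalues in $[1-Mh,1-mh]$, which gives (a). For (b), let $\Phi_s$ be the flow of
\eqref{newton} and let $H(z)=f(x)+\|v\|_2^2/2$ for $z=(x,v)$. Along a solution,
$\frac d{ds}H=\nabla f(X_s)^\top V_s-V_s^\top\nabla f(X_s)=0$. The vector field
$(v,-\nabla f(x))$ has zero divergence, so by Liouville's formula the diffeomorphism $\Phi_s$
has Jacobian determinant one. A change of variables gives
\begin{equation}\label{inv}
\int g(\Phi_s(z))\,e^{-H(z)}\,dz=\int g(z)\,e^{-H(z)}\,dz
\end{equation}
for every bounded continuous $g$. This is (b).

For general $f$, let $f_\epsilon$ be its convolution with a smooth even probability density
supported in the ball of radius $\epsilon$. Then $f_\epsilon$ is smooth and satisfies
\eqref{cond} with the same constants. Moreover $\|\nabla f_\epsilon-\nabla f\|_2\le M\epsilon$
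everywhere, so (a) passes to the limit $\epsilon\to0$, and the flows converge pointwise by
Gronwall's inequality. Finally, $f_\epsilon\to f$ pointwise and $f_\epsilon\ge f$ by Jensen's
inequality, so \eqref{inv} passes to the limit by dominated convergence. \qed

\end{document}
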